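# Bounding hyperlight, photon-coupled scalars with present-day clocks

Claude

*Autonomous unpublished manuscript*

## Abstract

A hyperlight scalar coupled quadratically to photons shifts the fine-structure constant in the early Universe and leaves it slowly oscillating today. The best limits on such fields have come from the cosmic microwave background (CMB), primordial helium and quasar spectra. Laboratory clocks have been considered uncompetitive because the oscillation phase is unknown. We show that averaging over the phase costs a factor that does not depend on the duration of the experiment, and we bound this factor for any phase distribution.

For a scalar with 1% of the cold dark matter density, published ytterbium clock data give $|d_e^{(2)}|<0.016$ at 95% confidence for masses from $10^{-32}$ to $10^{-30}$ eV. The limit approaches $0.012\,(m/10^{-30}\,\mathrm{eV})$ at higher masses. It improves on the best previous limits by a factor of about 30 between $10^{-31}$ and $10^{-30}$ eV and remains competitive up to $10^{-28.5}$ eV. Combining clocks with the Oklo natural reactor gives a second bound that holds for every phase. Between $10^{-32}$ and $2\times10^{-32}$ eV it is more than 20 times stronger than the quasar limit. The corresponding clock limit on the electron coupling does not improve on existing ones.

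## I. Introduction

If the parameters of the Standard Model are set by a light scalar field, they inherit its cosmological evolution. Equivalence principle tests severely restrict linear couplings [1], but quadratic couplings are suppressed today by the smallness of the field [2]. A quadratically coupled scalar that begins to oscillate after recombination can therefore alter the early Universe while leaving only faint traces in the laboratory.

Baryakhtar, Simon and Weiner [3,4] surveyed such fields with masses between $10^{-32}$ and $10^{-28}$ eV. For 1% of the cold dark matter density, they found $-0.4<d_e^{(2)}<1.1$ from the CMB and low-redshift distances, with quasar spectra taking over below about $10^{-31}$ eV. Ghosh, Boddy and Yu [5] extended the CMB analysis to heavier fields and obtained similar limits where the mass ranges overlap. Loverde, Saravanan and Weiner [6] have since reported early-time shifts $100\,\Delta\alpha/\alpha=0.33^{+0.18}_{-0.17}$ from recent CMB data and $-0.23\pm0.21$ from primordial helium.

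Clocks are sensitive to oscillating scalars [7], yet Ref. [3] obtains only $|d_e^{(2)}|\lesssim1.8\times10^5$ from them. The drift of $\alpha$ vanishes at certain phases, so the phase-averaged likelihood falls only as the inverse of the coupling. With a flat prior the posterior cannot be normalized, and Ref. [3] regulates it with the finite duration of the experiment. That work also sets the Oklo reactor aside because of a similar cancellation.

Statistical treatments of the phase have precedents. Steinhardt [8] discussed an oscillating $\alpha$ caught at a random phase. Fung *et al.* [9] marginalized a clock constraint on the electron mass over the phase to bound the mass of the axion in their model. Centers *et al.* [10] treated unknown phases and amplitudes in searches for galactic dark matter. Vacher and Schöneberg [11] argued that a linearly coupled scalar must be finely tuned to shift $\alpha$ at recombination by more than $5\times10^{-4}$, and noted that Oklo and quasar data penalize the tuned solutions. Reference [3] pointed out that their bound does not carry over to oscillating, quadratically coupled fields.

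In this work we derive a clock limit on the quadratic photon coupling with a guaranteed error rate. It does not require a uniformly distributed phase, which matters because the phase of the lightest fields is partly predictable. We also prove an inequality that joins clock and Oklo data for every phase. All results are analytic and use published measurements.

Section II solves for the scalar's late-time evolution. Section III derives the clock and Oklo bounds, Sec. IV compares them with earlier limits, and Sec. V concludes. Appendix A estimates the neglected effects, and Appendix B treats the flat prior used in Ref. [3].

We set $\hbar=c=1$ and write $M_{\rm pl}$ for the reduced Planck mass. We take a flat $\Lambda$CDM background with $a_0=1$, $H_0=67.66$ km/s/Mpc, $\Omega_\Lambda=0.689$ and age $t_0=13.787\pm0.020$ Gyr [12].

## II. Scalar field model

### A. Couplings

We use the normalization of Ref. [3], in which a homogeneous field has energy density $M_{\rm pl}^2(\dot\varphi^2+m^2\varphi^2)$. The low-energy fine-structure constant is

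$$
\alpha(\varphi)=\alpha(0)\left[1+\tfrac12 d\,\varphi^2\right],\qquad d\equiv d_e^{(2)}, \tag{2.1}
$$

so that $|d|=1$ is gravitational strength. The electron coupling $d_{m_e}^{(2)}$ is defined in the same way. We consider $10^{-32}\ \mathrm{eV}\le m\le10^{-28.5}$ eV. As in Ref. [3], we take the field to be homogeneous, since it is too light to cluster with the Galaxy.

### B. Cosmological dynamics

The standard substitution $\chi=a^{3/2}\varphi$ turns the Klein–Gordon equation into

$$
\ddot\chi+\left(m^2-\tfrac32\dot H-\tfrac94H^2\right)\chi=0 .
$$

By the Friedmann equations, the term in parentheses equals $m^2+3p/4M_{\rm pl}^2$, where $p$ is the total pressure. With only matter and a cosmological constant, $p$ is constant. The general solution is then exactly

$$
\varphi=A\,a^{-3/2}\sin\left[\theta+\omega(t-t_0)\right],\qquad \omega^2=m^2-\kappa^2,\qquad \kappa=\tfrac32H_0\sqrt{\Omega_\Lambda}, \tag{2.2}
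$$

where $\theta$ is the present phase. Observables depend on $\theta$ only modulo $\pi$.

The abundance relative to cold dark matter is defined by the envelope, $F=M_{\rm pl}^2m^2A^2/\bar\rho_{c,0}$. We abbreviate $f=F/10^{-2}$ and $m_{30}=m/10^{-30}$ eV. Then $A=1.28\times10^{-4}\sqrt f/m_{30}$ [3], and the present amplitude of the shift in $\alpha$ is

$$
u\equiv\tfrac12 dA^2=8.19\times10^{-9}\,\frac{d\,f}{m_{30}^2}. \tag{2.3}
$$

Differentiating Eq. (2.1) gives the present drift,

$$
Y\equiv\frac{\dot\alpha}{\alpha}=u\,\omega\,h(\theta),\qquad h(\theta)=2\sin\theta\,(\cos\theta-\beta\sin\theta),\qquad \beta=\frac{3H_0}{2\omega}. \tag{2.4}
$$

It vanishes at two phases, where the field crosses zero and where it turns around. Throughout our mass range $\beta\le0.221$ and $\omega/m\ge0.983$. Since $10^{-30}\ \mathrm{eV}=4.79\times10^{-8}\ \mathrm{yr}^{-1}$, the typical size of the drift is

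$$
S\equiv|u|\,\omega=3.93\times10^{-16}\ \mathrm{yr}^{-1}\;\frac{\omega}{m}\,\frac{|d|\,f}{m_{30}}. \tag{2.5}
$$

## III. Late-time probes

### A. Coherent oscillations

A clock comparison returns $x=Y+n$, where $n$ is Gaussian noise with standard deviation $\sigma$. Let the phase have probability density $w(\theta)$ on $[0,\pi)$, with

$$
w(\theta)\le K/\pi . \tag{3.1}
$$

A uniform phase has $K=1$.

Given the measured value $\hat x$, we test a coupling by asking how often it would produce a drift this small:

$$
p=\Pr\left(|x|\le|\hat x|\right)=\int_0^\pi d\theta\,w(\theta)\,G\big(S\,h(\theta)\big),\qquad G(y)=\Pr\left(|y+n|\le|\hat x|\right). \tag{3.2}
$$

The function $G$ is even and satisfies $\int G\,dy=2|\hat x|$.

We exclude the coupling when $\mathrm{CL}_s\equiv p/p_0\le0.05$, where $p_0=G(0)$ is the same probability without a scalar [13]. Dividing by $p_0$ prevents an accidentally small $|\hat x|$ from producing an artificially strong limit. For the true coupling, $p$ is uniformly distributed and $\mathrm{CL}_s\ge p$. The true coupling is therefore excluded with probability at most 5%, where the probability includes the phase as in Ref. [14]. No prior on $d$ enters.

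To bound $p$, write $h=\sqrt{1+\beta^2}\,\sin(2\theta+\arctan\beta)-\beta$. For a uniform phase, $h$ thus has the density

$$
\varrho(h)=\frac{1}{\pi\sqrt{1-h^2-2\beta h}} . \tag{3.3}
$$

For a general phase its density is at most $K\varrho(h)$. We split the integral in Eq. (3.2) at $|h|=1/4$.

For $|h|\le1/4$, only the even part of $\varrho$ contributes, because $G$ is even. The function $z^{-1/2}$ is decreasing and convex, so the even part increases with both $|h|$ and $\beta$. It is therefore at most

$$
\frac{0.827^{-1/2}+1.048^{-1/2}}{2\pi}<\frac{1.04}{\pi}.
$$

This region contributes at most $(1.04K/\pi)(2|\hat x|/S)$ to $p$.

For $|h|>1/4$, the noise must cancel a drift of at least $S/4-|\hat x|$. Writing $\bar\Phi$ for the upper tail of the unit Gaussian and adding the two regions,

$$
p\le\frac{2.08\,K|\hat x|}{\pi S}+\bar\Phi\left(\frac{S/4-|\hat x|}{\sigma}\right). \tag{3.4}
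$$

This inequality holds for both signs of $d$, decreases with $S$, and does not involve the duration of the experiment.

The $1/S$ behavior is the tail identified in Ref. [3]. For a uniform phase and $S\gg\sigma$, the likelihood relative to that of no scalar is

$$
\frac{L(S)}{L(0)}\simeq\sqrt{\frac2\pi}\;e^{\hat x^2/2\sigma^2}\,\frac{\sigma}{S}. \tag{3.5}
$$

Its integral over $S$ diverges, but each large value of $S$ is strongly disfavored. A confidence limit relies only on the second property.

No other test does much better with the same measurement. For $K=1$ and $\beta\to0$, the likelihood ratio is the phase average of $e^{-S^2h^2/2\sigma^2}\cosh(xSh/\sigma^2)$, which increases with $|x|$. By the Neyman–Pearson lemma, rejecting at small $|x|$ is the most powerful test of $S$ against the absence of a scalar. At the 5% level it rejects when $|x|\lesssim0.025\pi S$. Without a scalar the median of $|x|$ is $0.674\sigma$, so the best attainable median limit is $S\simeq8.6\sigma$.

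### B. Distribution of the phase

For a given mass and cosmology the phase is determined: $\theta=\omega t_0+\delta$, where the offset $\delta$ varies slowly with the parameters (Appendix A). At fixed mass, the uncertainty in $\theta$ comes from the uncertainty $\sigma_t=0.020$ Gyr in the age of the Universe. We model $\theta$ as a Gaussian of width $\sigma_\theta=\omega\sigma_t\simeq0.959\,m_{30}$, wrapped modulo $\pi$.

All Fourier coefficients of this density about its mean are positive, so it peaks at the mean. Wherever that mean lies, Eq. (3.1) holds with

$$
K=\sum_{k\in\mathbb Z}e^{-2k^2\sigma_\theta^2}=\frac{\sqrt{\pi/2}}{\sigma_\theta}\sum_{k\in\mathbb Z}e^{-\pi^2k^2/2\sigma_\theta^2}. \tag{3.6}
$$

The second form follows from Poisson summation. The two forms give, respectively,

$$
K<1.002\quad(m_{30}\ge2),\qquad K\,m_{30}\le1.33\quad(0.01\le m_{30}\le1). \tag{3.7}
$$

Using this $K$ covers even the least favorable masses, for which the expected phase sits on a zero of the drift.

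### C. Atomic clocks

Filzinger *et al.* [15] compared the octupole and quadrupole transitions of $^{171}\mathrm{Yb}^+$ between 2016 and 2022 and found

$$
\dot\alpha/\alpha=(1.8\pm2.5)\times10^{-19}\ \mathrm{yr}^{-1}. \tag{3.8}
$$

Thus $|\hat x|/\sigma=0.72$ and $p_0=0.528$. At $S=18.5K\sigma$, Eq. (3.4) gives $p\le0.02577+0.00005$, so $\mathrm{CL}_s\le0.049$. For all larger $S$,

$$
\mathrm{CL}_s\le0.91\,K\sigma/S . \tag{3.9}
$$

Combining $S<18.5K\sigma$ with Eq. (2.5) gives our main result,

$$
\boxed{\;\left|d_e^{(2)}\right|<0.012\,K\left(\frac{m}{10^{-30}\ \mathrm{eV}}\right)\left(\frac{F}{10^{-2}}\right)^{-1}\qquad(95\%\ \text{C.L.})\;} \tag{3.10}
$$

With Eq. (3.7), this becomes $|d_e^{(2)}|f<0.016$ for every mass from $10^{-32}$ to $10^{-30}$ eV. The height of this plateau scales as $1/\sigma_t$.

The same data can be read without assigning any probability to the phase. Fix the cosmology and scan the mass, so that $\theta$ advances by $\pi$ in each interval $\Delta m\simeq\pi/t_0=4.8\times10^{-33}$ eV. A mass survives only if $Y$ lies within $1.96\sigma$ of $\hat x$. For $m\gg\Delta m$ and $S\gg\sigma$, Eq. (3.3) shows that the surviving fraction of each interval is

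$$
\frac{3.92\,\sigma}{\pi S}\simeq8\times10^{-4}\,\frac{m_{30}}{|d|\,f}. \tag{3.11}
$$

A gravitational-strength coupling with $f=1$ near $10^{-30}$ eV therefore survives at fewer than one mass in a thousand.

For the electron coupling we use the drift of the proton-to-electron mass ratio, $(-8\pm36)\times10^{-18}\ \mathrm{yr}^{-1}$ [16]. Here $p_0=0.176$, and $S=18.5K\sigma$ gives $\mathrm{CL}_s\le0.046$. The resulting limit is

$$
\left|d_{m_e}^{(2)}\right|f<1.8\,K\,m_{30}. \tag{3.12}
$$

This is comparable to the cosmological limits of Ref. [3] near $10^{-30}$ eV, and we claim no improvement for this coupling.

### D. The Oklo phenomenon

The Oklo reactor measured $\alpha$ a time $T$ before the present. Davis and Hamdan [17] bound the fractional difference from today by $\epsilon=1.1\times10^{-8}$ at 95% confidence, assuming that only $\alpha$ varies. From Eq. (2.2), the predicted difference is

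$$
D=u\left[R\sin^2(\theta-\omega T)-\sin^2\theta\right], \tag{3.13}
$$

where

$$
R=a(t_0-T)^{-3}=\left(\cosh\kappa T-\frac{\sinh\kappa T}{\sqrt{\Omega_\Lambda}}\right)^{-2}.
$$

Quoted ages range from 1.8 to about 2 Gyr. We allow $1.8\le T/\mathrm{Gyr}\le2.05$, for which $1.47\le R\le1.56$.

Either $D$ or $Y$ can vanish at a suitable phase, but in general they do not vanish together. To quantify this, define

$$
s=\sin\theta,\qquad c=\cos\theta-\beta s,\qquad C=\cos\omega T-\beta\sin\omega T,
$$

$$
P=RC^2-1,\qquad Q=R\sin^2\omega T .
$$

Then $Y=2u\omega sc$ and $\sin(\theta-\omega T)=sC-c\sin\omega T$, so that

$$
D=u\,(Ps^2+Qc^2)-RC\sin(\omega T)\,\frac{Y}{\omega}. \tag{3.14}
$$

Suppose that $|D|\le\epsilon$ and $|Y|\le\epsilon_c$. For either sign of $P$,

$$
(|P|s^2+Qc^2)^2\le(Ps^2+Qc^2)^2+4|P|Q\,s^2c^2 .
$$

Taking the square root, multiplying by $|u|$ and using Eq. (3.14) gives

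$$
|u|\,(|P|s^2+Qc^2)\le\epsilon+\left(R|C\sin\omega T|+\sqrt{|P|Q}\right)\frac{\epsilon_c}{\omega}. \tag{3.15}
$$

The identity $1=(1+\beta^2)s^2+c^2+2\beta sc$ implies

$$
|u|\le|u|\left[(1+\beta^2)s^2+c^2\right]+\beta\,\frac{\epsilon_c}{\omega}.
$$

Inserting Eq. (3.15), we find that for every phase

$$
|u|\le\max\left\{\frac{1+\beta^2}{|P|},\frac1Q\right\}\left[\epsilon+\left(R|C\sin\omega T|+\sqrt{|P|Q}\right)\frac{\epsilon_c}{\omega}\right]+\beta\,\frac{\epsilon_c}{\omega}. \tag{3.16}
$$

For a given $T$, the right side is finite except at the isolated masses where $P$ or $Q$ vanishes.

We evaluate it for $1\le m/10^{-32}\ \mathrm{eV}\le2$, where neither vanishes for any allowed $T$. In this window $0.471\le\omega\,\mathrm{Gyr}\le0.956$ and $0.848\le\omega T\le1.96$. The function $C$ decreases with both $\omega$ and $T$, from $0.496$ to $-0.478$. Hence

$$
0.61\le|P|\le1,\qquad 0.82\le Q\le1.56 .
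$$

The maximum in Eq. (3.16) is at most 1.72, and the factor in round brackets is at most 2.03. Equation (3.8) gives $\epsilon_c=6.7\times10^{-19}\ \mathrm{yr}^{-1}$, so $\epsilon_c/\omega\le1.43\times10^{-9}$. Therefore $|u|<2.5\times10^{-8}$, or

$$
\left|d_e^{(2)}\right|f<3.1\times10^{-4}\left(\frac{m}{10^{-32}\ \mathrm{eV}}\right)^2,\qquad 1\le\frac{m}{10^{-32}\ \mathrm{eV}}\le2. \tag{3.17}
$$

Each input holds at 95% confidence, so the combination holds with at least 90% confidence. The quasar limit of Ref. [3] is $|u|\lesssim6\times10^{-7}$, which is 24 times weaker.

Unlike Eq. (3.10), this bound depends on reactor and nuclear modeling. The more conservative $\epsilon=1.2\times10^{-7}$ of Damour and Dyson [18] still gives $|u|<2.2\times10^{-7}$.

## IV. Comparison with early-time probes

Table I compares our limits with those of Ref. [3]. The second column takes uniform phases, as that work does for quasars. The third is the more conservative version, which we quote in the abstract.

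**Table I.** Limits on $|d_e^{(2)}|$ for $F=10^{-2}$. The last column gives the best limits of Ref. [3], as an interval where they depend on the sign.

| $m$ (eV) | Clocks, $K=1$ | Clocks, $K$ from Eq. (3.6) | Clocks and Oklo, every phase | Ref. [3] |
|---|---|---|---|---|
| $10^{-32}$ | $1.2\times10^{-4}$ | $0.016$ | $3.1\times10^{-4}$ | $7.3\times10^{-3}$ |
| $2\times10^{-32}$ | $2.4\times10^{-4}$ | $0.016$ | $1.3\times10^{-3}$ | $0.029$ |
| $10^{-31}$ | $1.2\times10^{-3}$ | $0.016$ | – | $(-0.4,\ 0.73)$ |
| $10^{-30}$ | $0.012$ | $0.016$ | – | $(-0.4,\ 1.1)$ |
| $10^{-29}$ | $0.12$ | $0.12$ | – | $(-0.4,\ 1.1)$ |
| $10^{-28.5}$ | $0.38$ | $0.38$ | – | $(-0.4,\ 1.1)$ |

At every mass, the third or fourth column is stronger than the last. Between $10^{-31}$ and $10^{-30}$ eV the gain is a factor of 25 for negative couplings and 45–70 for positive ones.

To compare with newer data, we use the relation between the coupling and the shift in $\alpha$ before oscillations begin [3],

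$$
\frac{\Delta\alpha_i}{\alpha}\simeq\frac23\,\frac{d\,F}{1+\Omega_b/\Omega_c}=0.562\,d\,F. \tag{4.1}
$$

It neglects radiation and in-medium effects, and is only approximate near our heaviest masses.

The CMB and helium measurements of Ref. [6] then correspond to $d\,f=0.59\pm0.31$ and $-0.41\pm0.37$. Their central values straddle zero, so we compare with their combined precision. Treated as independent, they give a 95% interval of half-width 0.47. The clock limit is smaller by a factor of 29 between $10^{-31}$ and $10^{-30}$ eV and a factor of 4 at $10^{-29}$ eV. The two are comparable at $10^{-28.5}$ eV.

Conversely, Eqs. (3.10) and (4.1) limit the early-time shift itself:

$$
\left|\frac{\Delta\alpha_i}{\alpha}\right|\lesssim6.7\times10^{-5}\,K\,m_{30}. \tag{4.2}
$$

This is below $10^{-4}$ for $m\le10^{-30}$ eV. The central CMB value of Ref. [6], $3.3\times10^{-3}$, would require $S\simeq920\,\sigma/m_{30}$. By Eq. (3.9), it has $\mathrm{CL}_s\lesssim10^{-3}K\,m_{30}$. A scalar of this kind is therefore excluded as the origin of that shift at about 99% confidence or better for $m\le10^{-29}$ eV.

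## V. Discussion and conclusions

### A. Local and late-time searches

An unknown phase weakens a 95% clock limit from about $2\sigma$ to about $18\sigma$ when the phase is uniform. Clocks are precise enough to absorb this loss and still lead over most of the hyperlight range. For masses between $10^{-32}$ and $10^{-30}$ eV, they restrict a percent-level component of dark matter to photon couplings below 2% of gravitational strength.

Equation (3.10) averages over the phase. Larger couplings remain possible in the narrow mass intervals counted by Eq. (3.11), and a flat prior on the coupling gives these intervals considerable weight. Early-time limits are insensitive to the phase and remain the way to test them at higher masses.

The improvement does not rest entirely on the statistical convention. Equation (3.17) holds for every phase. Appendix B shows that, under the conventions of Ref. [3], clocks and Oklo together give a proper posterior that improves the quasar limit by a factor of nearly 7.

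### B. Future directions

Equation (3.4) applies directly to any new drift measurement. An updated ytterbium fit has been reported by Lide, Hardin and Sanner [19]; our numbers use only Eq. (3.8). A tenfold improvement in the drift of the proton-to-electron mass ratio would make clocks the leading probe of the electron coupling near $10^{-30}$ eV. Extending the analysis to heavier fields requires a model of their local density.

## Appendix A: Corrections to free evolution

**Other sources of pressure.** Radiation and the scalar itself add $3p/4M_{\rm pl}^2$ to $\omega^2$. Since the time of Oklo, the fractional correction has been at most about $2\times10^{-4}$ for $F=10^{-2}$.

At early times radiation produces the offset $\delta$, which vanishes in a pure matter and $\Lambda$ background. During matter domination the radiation term scales as $t_{\rm eq}^{2/3}t^{-8/3}$, where $t_{\rm eq}\simeq5\times10^4$ yr is the time of matter–radiation equality. First-order perturbation theory then gives the estimate $\delta\sim(mt_{\rm eq})^{2/3}$. Its percent-level uncertainty is far below $\sigma_\theta$, and $|d\delta/dm|\ll t_0$.

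**Matter effects.** Cosmic baryons contribute $\delta m^2\simeq3\times10^{-71}\,d\ \mathrm{eV}^2$ today [3]. A nearby body changes the field by a fraction of order $d$ times its dilatonic charge ($\lesssim2\times10^{-3}$) times its gravitational potential ($\lesssim10^{-6}$) [2,3]. Both corrections are below 1% for $|d|\lesssim10^4$.

The clock test uses only the present state of the field. It therefore also applies to couplings between 500 and $10^4$, where the frozen-field CMB analysis of Ref. [3] does not.

**Duration of the measurement.** The fitted slope is a weighted average of the drift over $\tau\simeq6.5$ yr, and $\omega\tau\lesssim10^{-5}$. The averaging shifts the phase slightly and changes the amplitude only at order $(\omega\tau)^2$.

**Inhomogeneity.** If the local scalar density differs from the cosmic mean, $F$ in Sec. III should be read as its local value.

## Appendix B: Impact of priors

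Here we adopt the conventions of the quasar analysis in Ref. [3]: a flat prior on $u$, and independent uniform phases $\theta$ today and $\theta_1$ at Oklo. We take $m\ge10^{-31}$ eV and represent the Oklo result by the cut $|D|\le\epsilon$. The unnormalized posterior is

$$
L(u)=\Big\langle N\big(\hat x-u\omega h(\theta)\big)\;\Theta\big(\epsilon-|u|\,|R\sin^2\theta_1-\sin^2\theta|\big)\Big\rangle_{\theta,\theta_1}, \tag{B1}
$$

where $N$ is the Gaussian noise density and $\Theta$ is the step function. We drop relative corrections of order $\beta^2$ and $(\sigma R/\omega\epsilon)^2$, both below $10^{-3}$.

**Normalization.** For $|u|\le\epsilon/R$ the Oklo cut is always satisfied. Define $S_*=\omega\epsilon/R$, and let $W$ be a Gaussian variable with mean $\hat x$ and standard deviation $\sigma$. Integrating over this range of $u$ at fixed $\theta$ gives $\Pr(|W|\le S_*|h|)/\omega|h|$.

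For small $q$, the phase average of $\Theta(|h|-q)/|h|$ is $(2/\pi)\,\mathrm{arccosh}(1/q)\simeq(2/\pi)\ln(2/q)$. Setting $q=|W|/S_*$ and applying Jensen's inequality,

$$
\int L\,du\ge\frac{2}{\pi\omega}\ln\frac{2S_*}{\sqrt{\hat x^2+\sigma^2}}\ge\frac{10.7}{\pi\omega}. \tag{B2}
$$

**Tail.** Let $y=\epsilon/|u|\le1/8$. The clock confines $\theta$ to the two zeros of $h$, each of which has weight $1/(2\pi|u|\omega)$.

At the zero crossing, the Oklo cut is passed with probability

$$
\frac2\pi\arcsin\sqrt{y/R}\le0.54\sqrt y .
$$

At the turning point, $v=R\sin^2\theta_1$ must lie within $y$ of unity. The density of $v$ is $1/(\pi\sqrt{v(R-v)})$, so this has probability at most $1.03\,y$.

The posterior thus falls as $|u|^{-3/2}$ and is proper. Integrating over both signs of $u$,

$$
\int_{|u|>8\epsilon}L\,du\le\frac{1}{\pi\omega}\left(\frac{1.08}{\sqrt8}+\frac{1.03}{8}\right)<\frac{0.52}{\pi\omega}. \tag{B3}
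$$

The ratio of Eq. (B3) to Eq. (B2) is below 0.05. With at least 95% posterior probability, therefore, $|u|<8.8\times10^{-8}$, or

$$
\left|d_e^{(2)}\right|f<0.11\left(\frac{m}{10^{-31}\ \mathrm{eV}}\right)^2. \tag{B4}
$$

This is 6.8 times stronger than the quasar limit obtained under the same conventions. Above about $(2\text{–}3)\times10^{-31}$ eV, it is weaker than the early-time limits.

## References

[1] T. Damour and J. F. Donoghue, Phys. Rev. D **82**, 084033 (2010).

[2] A. Hees, O. Minazzoli, E. Savalle, Y. V. Stadnik and P. Wolf, Phys. Rev. D **98**, 064051 (2018).

[3] M. Baryakhtar, O. Simon and Z. J. Weiner, *Searching for coupled, hyperlight scalars across cosmic history*, arXiv:2502.04432.

[4] M. Baryakhtar, O. Simon and Z. J. Weiner, arXiv:2405.10358.

[5] S. Ghosh, K. K. Boddy and T.-T. Yu, arXiv:2511.14532.

[6] M. Loverde, M. M. Saravanan and Z. J. Weiner, arXiv:2609.13140.

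[7] A. Arvanitaki, J. Huang and K. Van Tilburg, Phys. Rev. D **91**, 015015 (2015).

[8] C. L. Steinhardt, arXiv:hep-ph/0308253.

[9] L. W. H. Fung *et al.*, *Axi-Higgs cosmology*, arXiv:2102.11257.

[10] G. P. Centers *et al.*, Nat. Commun. **12**, 7321 (2021).

[11] L. Vacher and N. Schöneberg, arXiv:2403.02256.

[12] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[13] A. L. Read, J. Phys. G **28**, 2693 (2002).

[14] R. D. Cousins and V. L. Highland, Nucl. Instrum. Methods A **320**, 331 (1992).

[15] M. Filzinger *et al.*, Phys. Rev. Lett. **130**, 253001 (2023), arXiv:2301.03433.

[16] R. Lange *et al.*, Phys. Rev. Lett. **126**, 011102 (2021), arXiv:2010.06620.

[17] E. D. Davis and L. Hamdan, Phys. Rev. C **92**, 014319 (2015), arXiv:1503.06011.

[18] T. Damour and F. Dyson, Nucl. Phys. B **480**, 37 (1996).

[19] M. Lide, W. Hardin and C. Sanner, arXiv:2609.26775.
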